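# A short proof of the multifractal spectrum of jump diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yang's theorem on the pointwise multifractal spectrum of one-dimensional jump diffusions. One exponential martingale bound replaces the slicing estimates and the case analysis of the original proof. A coin-tossing construction replaces the localized ubiquity theorem of Barral and Seuret, and Shepp's covering theorem is not needed. The proof also settles a defect in one of the printed hypotheses and covers the case without a Brownian part.

## 1. Introduction

### 1.1 Setting

Let $B$ be a Brownian motion and $N$ an independent Poisson measure with intensity $ds\,\pi(dz)$, where $\pi(dz)=dz/z^2$. Write $\widetilde N$ for the compensated measure. Let $M$ be a càdlàg adapted solution of

$$
\begin{aligned}
M_t=M_0&+\int_0^t\sigma(M_{s-})\,dB_s+\int_0^t b(M_s)\,ds\\
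&+\int_0^t\!\!\int_{|z|\le1}G(M_{s-},z)\,\widetilde N(ds,dz)+\int_0^t\!\!\int_{|z|>1}F(M_{s-},z)\,N(ds,dz).
\end{aligned}
$$

Put $\Delta M_t=M_t-M_{t-}$ and $M_{0-}=M_0$. We assume throughout the hypotheses of Yang [13], quoted from the arXiv version.

* **(H1)** $\sigma(x)^2+b(x)^2+\int_{|z|\le1}G(x,z)^2\,\pi(dz)\le K(1+x^2)$.
* **(H2)** $\sigma$ and $b$ are locally Lipschitz.
* **(H3)** Either $\inf|\sigma|>0$ or $\sigma\equiv0$.
* **(H4a)** $G(x,z)=-G(x,-z)>0$ for $0<z\le1$.
* **(H4b)** There is a function $\beta$, with values in a compact subset of $(0,2)$, such that
$$\liminf_{z\to0}\frac{\ln|G(x,z)|}{\ln|z|}=\frac1{\beta(x)}.$$
For each $\varepsilon>0$ there is $r(\varepsilon)>0$ such that $|G(x,z)|\le|z|^{1/(\beta(x)+\varepsilon)}$ for all $x$ and $0<|z|\le r(\varepsilon)$.
* **(H4c)** For each $R$ there is $c_R$ such that, for $|x|,|y|\le R$ and $0<|z|\le1$,
$$\big|\ln|G(x,z)|-\ln|G(y,z)|\big|\le c_R|x-y|\,\big|\ln|z|\big|.$$

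We write $f\in C^h(t)$ if $f(s)=P(s)+O(|s-t|^h)$ near $t$ for some polynomial $P$. The Hölder exponent is $H_f(t)=\sup\{h\ge0:f\in C^h(t)\}$. The pointwise spectrum is

$$D_M(t,h)=\lim_{\varepsilon\downarrow0}\ \dim\{s\ge0:\ |s-t|<\varepsilon,\ H_M(s)=h\},$$

where $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$.

### 1.2 Previous results

Jaffard [9] found the spectrum of Lévy processes. Balança [2] gave another proof, which removes a technical assumption. Barral, Fournier, Jaffard and Seuret [3] treated an increasing Markov process with a variable index. Xu [12] and Lőrinczi and Yang [10] treated related processes with a constant index.

For the equation above, the best known result is Yang's main theorem [13, Theorem 1]. It states that if $\sigma\not\equiv0$, then almost surely, for all $t\ge0$,

$$
D_M(t,h)=\begin{cases}h\max\big(\beta(M_t),\beta(M_{t-})\big),&0\le h<1/2,\\ 1,&h=1/2,\\ -\infty,&h>1/2.\end{cases}\tag{1}
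$$

The only proof I know of is the one in [13]. It has four main ingredients:

1. increment estimates obtained by slicing the jump integral according to the value of $\beta(M_{s-})$;
2. a case analysis of the compensator;
3. Shepp's covering theorem;
4. the localized ubiquity theorem of Barral and Seuret [4], whose weak redundancy and non-overlapping hypotheses must be verified for Poisson points (see [3, Section 6]).

The $\liminf$ in (H4b) has to be read as a limit. It is used as one in [13, Section 5.1], where it is evaluated along the atoms of $N$. Under the literal reading, (1) can fail. For example, take $\sigma=1$, $b=F=0$ and $G(x,z)=z|z|$, so that $\beta\equiv1/2$. Now redefine $G(x,z)=z$ whenever $1/z$ is an integer. This change on a $\pi$-null set does not affect $M$, and all the hypotheses still hold, but now $\beta\equiv1$. Formula (1) cannot hold for both values of $\beta$.

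### 1.3 Results

We keep the hypotheses as printed and express the answer through the Blumenthal–Getoor index of the jump measure at $x$:

$$\alpha(x)=\inf\Big\{p>0:\int_{|z|\le1}\big(1\wedge|G(x,z)|\big)^p\,\pi(dz)<\infty\Big\},\qquad A_t=\alpha(M_t).$$

The upper bound in (H4b) gives $\alpha\le\beta$.

**If the $\liminf$ in (H4b) is a limit, then $\alpha=\beta$.** Indeed, for $p<\beta(x)$ we then have $|G(x,z)|^p\ge|z|$ for small $z$, and $|z|$ is not $\pi$-integrable at $0$. So the following theorem contains Yang's.

**Theorem A.** *Assume (H1)–(H4), $\sigma\not\equiv0$ and $\alpha>0$ (which is automatic when $\alpha=\beta$). Almost surely, for all $t\ge0$ and $h\ge0$,*

$$
D_M(t,h)=\begin{cases}h\max(A_t,A_{t-}),&h<1/2,\\ 1,&h=1/2,\\ -\infty,&h>1/2.\end{cases}
$$

Even under the literal reading of (H4b), Theorem A covers every case in which (1) is true; see the remark in Section 5. In Section 6, a few more lines give the companion result for $\sigma\equiv0$.

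**What is new.** The main contribution is the proof, which uses none of ingredients 1–4. It rests on two observations.

* We truncate by the size of the jump of $M$, rather than by the mark $z$, and keep the random variance inside the exponential martingale. The resulting bound does not involve the index, so there is nothing to slice.
* Times with a prescribed exponent can be produced by alternately tossing binary digits and copying them from a large jump time. The construction never has to avoid the other jumps, because the upper bound on dimension disposes of them afterwards.

The formula in terms of $\alpha$, which needs no limit in (H4b), also appears to be new.

Several ideas are borrowed. Bounding the exponent by nearby jumps is due to Jaffard [8]. Scale-dependent truncation is used in [2, 13], and approximation by the jumps of the process itself in [9, 12]. The exponential bound is of Freedman's type [7]. Prescribing blocks of digits, and using a measure to discard better approximable points, are classical devices in Diophantine approximation.

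### 1.4 Standard facts used

Besides elementary stochastic calculus and the Borel–Cantelli lemma, we use three classical facts.

**(F1)** If $g$ is bounded and predictable, and $\int_0^t\!\int g^2\,d\pi\,ds<\infty$ for all $t$, then
$$\exp\Big(\int_0^t\!\!\int g\,d\widetilde N-\int_0^t\!\!\int(e^g-1-g)\,d\pi\,ds\Big)$$
is a positive local martingale, by Itô's formula [1, Section 5.2]. Hence it ever exceeds $e^n$ with probability at most $e^{-n}$.

**(F2)** A continuous local martingale $W$ with $W_0=0$ and $\langle W\rangle_\infty=\infty$ is a Brownian motion run with the clock $\langle W\rangle$ [11, Theorem V.1.6]. Almost surely, Brownian motion has Hölder exponent $1/2$ at every time ([11, Theorem I.2.7] and [6]).

**(F3)** (Billingsley's lemma [5, Lemma 1.4.1].) Let $Q_n(t)$ be the dyadic interval $[j2^{-n},(j+1)2^{-n})$ of generation $n$ that contains $t$. Let $\mu$ be a probability measure and $E$ a Borel set with $\mu(E)>0$. If $\liminf_n-\frac1n\log_2\mu(Q_n(t))\ge d$ for all $t\in E$, then $\dim E\ge d$.

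## 2. Set-up

Since $\sup\beta<2$, we can fix $r\in(0,1)$ such that $|G(x,z)|\le|z|^{1/2}<1$ for all $x$ and $0<|z|\le r$. Write

$$M=M_0+W+Y+X+S,\qquad X_t=\int_0^t\!\!\int_{|z|\le r}G(M_{s-},z)\,\widetilde N(ds,dz).$$

Here $W$ is the Brownian integral, $Y$ is the drift, and $S$ collects the marks $|z|>r$. Since $G$ is odd in $z$, the compensator over $r<|z|\le1$ vanishes, so $S$ is a step function. The processes $X$ and $S$ never jump together. Hence $S$ is constant near every *continuity time*, by which we mean a time $t$ with $\Delta M_t=0$. All but countably many times are continuity times.

**The index.** Put $\Phi_p(x)=\int_{|z|\le r}|G(x,z)|^p\,\pi(dz)$. This is nonincreasing in $p$, and $\alpha(x)=\inf\{p>0:\Phi_p(x)<\infty\}$. For $|z|\le r$ we have $|\ln|z||\le2|\ln|G(x,z)||$. So (H4c) gives, with $c=2c_R$,

$$|G(y,z)|\ge|G(x,z)|^{1+c|x-y|}\qquad(|x|,|y|\le R,\ 0<|z|\le r).\tag{2}$$

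Thus $\Phi_{p(1+c|x-y|)}(x)\le\Phi_p(y)$, which has two consequences:

$$\alpha(x)\le(1+c|x-y|)\,\alpha(y),\qquad\text{and}\qquad\Phi_p\text{ is bounded near }y\text{ if }p>\alpha(y).\tag{3}$$

In particular $\alpha$ is continuous, so $A$ is càdlàg with $A_{t-}=\alpha(M_{t-})$.

**The jump exponent.** Set $J(t)=0$ at jump times. At continuity times set

$$J(t)=\sup\{h\ge0:\ |\Delta M_s|=O(|s-t|^h)\text{ as }s\to t\}.$$

This is a Borel function of $t$, because there are only countably many jumps. If $|M_s-P(s)|\le C|s-t|^h$ near $t$, then the same bound holds for $M_{s-}$, so $|\Delta M_s|\le2C|s-t|^h$. This gives Jaffard's inequality

$$H_M\le J.\tag{4}$$

## 3. Three almost sure properties of the path

**Lemma 1 (few large jumps).** *Almost surely, for all $h,p>0$,*
$$\dim\{t:\ J(t)<h,\ A_t<p\}\le hp.$$

*Proof.* It suffices to treat rational $p$. For an integer $L$, let $\mathcal T_L$ be the set of jump times $s\le L$ of $X$ with $\Phi_p(M_{s-})\le L$. By the compensation formula,

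$$\mathbb E\sum_{s\in\mathcal T_L}|\Delta X_s|^p=\mathbb E\int_0^L\Phi_p(M_{s-})\,\mathbf 1_{\{\Phi_p(M_{s-})\le L\}}\,ds\le L^2.$$

So almost surely all these sums are finite.

Let $t$ be a continuity time with $J(t)<h$ and $A_t<p$. By (3), some $\mathcal T_L$ contains all jump times near $t$. Since $J(t)<h$, the point $t$ lies in infinitely many of the intervals with centre $s\in\mathcal T_L$ and radius $|\Delta X_s|^{1/h}$. The $hp$-th powers of these radii are summable. Hence the points lying in infinitely many of the intervals form a set of $hp$-dimensional Hausdorff measure zero. Take the union over $L$. ∎

For $\gamma>0$, call an interval $U$ **$\gamma$-rich** if, for infinitely many $n$, every dyadic interval of generation $n$ inside $U$ contains a time $s$ with $|\Delta M_s|\ge2^{-n/\gamma}$. Richness passes to subintervals and to smaller values of $\gamma$.

**Lemma 2 (many large jumps).** *Almost surely, every continuity time $t$ has a $\gamma$-rich neighbourhood for each $\gamma\in(0,A_t)$. Consequently $J(t)\le1/A_t$ for all $t$.*

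*Proof.* Fix rationals $x$ and $q\in(0,\alpha(x))$, and put

$$Z_n=\{z:\ |z|\le r,\ |G(x,z)|\ge2^{-n/q}\}.$$

For $p\in(q,\alpha(x))$ we have $\infty=\Phi_p(x)\le\sum_{n\ge1}\pi(Z_n)2^{-(n-1)p/q}$. Hence $\pi(Z_n)\ge n2^n$ for infinitely many $n$. For such $n$, the probability that $N(Q\times Z_n)=0$ for some dyadic $Q\subset[0,n)$ of generation $n$ is at most $n2^ne^{-n}$, which is summable. So almost surely, for every pair $(x,q)$, there are infinitely many $n$ for which each of these sets $Q\times Z_n$ contains an atom of $N$.

Given $t$ and $\gamma$, choose a rational $q\in(\gamma,A_t)$, and take $R=|M_t|+1$ in (2). Choose a rational $x$ close to $M_t$ and a small neighbourhood $U$ of $t$, so that

$$q<\alpha(x),\qquad 1+c|x-M_{s-}|\le q/\gamma\quad(s\in U).$$

By (2), each atom $(s,z)\in U\times Z_n$ produces a jump of size

$$|\Delta M_s|=|G(M_{s-},z)|\ge|G(x,z)|^{q/\gamma}\ge2^{-n/\gamma}.$$

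So $U$ is $\gamma$-rich. Applying this to the intervals $Q_n(t)$ gives jump times $s\to t$ with $|\Delta M_s|\ge|s-t|^{1/\gamma}$. Hence $J(t)\le1/\gamma$. Let $\gamma\uparrow A_t$. ∎

**Lemma 3 (only jumps cause irregularity).** *Almost surely, $H_X(t)\ge J(t)$ at every continuity time $t$.*

*Proof.* For $a>0$ put $g_a(s,z)=G(M_{s-},z)\,\mathbf 1_{\{|z|\le r,\ |G(M_{s-},z)|\le a\}}$, and

$$X^a_t=\int_0^t\!\!\int g_a\,d\widetilde N,\qquad V^a_t=\int_0^t\!\!\int(g_a/a)^2\,d\pi\,ds.$$

Since $G$ is odd, $X-X^a$ has zero compensator. It is just the sum of the jumps of $X$ of absolute size greater than $a$.

Fix $u\ge0$. Apply (F1) to $\pm(g_a/a)\mathbf 1_{\{s>u\}}$, and use $e^v-1-v\le v^2$ for $|v|\le1$. With probability at least $1-2e^{-n}$,

$$|X^a_s-X^a_u|\le a\,(n+V^a_s-V^a_u)\qquad\text{for all }s\ge u.\tag{5}$$

Since $\sum n2^ne^{-n}<\infty$, the following holds almost surely: for every rational $h>0$ and all large $n$, (5) is true with $a=2^{-nh}$ for all $u\in2^{-n}\mathbb Z\cap[0,n)$.

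Fix a continuity time $t$ and a rational $h$ with $0<h<J(t)$. By Lemma 2, $p=\min(2,1/h)$ exceeds $A_t$. So by (3), $\Phi_p(M_{s-})\le L$ near $t$ for some $L$. With $a=2^{-nh}$, for $s$ near $t$,

$$\int(g_a/a)^2\,d\pi\le\int|g_a/a|^p\,d\pi\le La^{-p}\le L2^n.$$

Let $I$ be the union of $Q_n(t)$ and its at most two neighbours in $[0,\infty)$, with $n$ large. Then $V^a$ increases by at most $3L$ on $I$. Since $h<J(t)$, no jump in $I$ exceeds $a$ in size, so $X-X^a$ is constant on $I$. Taking for $u$ in (5) the left endpoint of $I$, we obtain

$$|X_s-X_t|\le2(n+3L)\,2^{-nh}\qquad\text{whenever }|s-t|\le2^{-n}.$$

This holds for all large $n$, so $H_X(t)\ge h$. ∎

From now on we fix a path for which Lemmas 1–3 hold.

## 4. The level sets of $J$

**Proposition 4.** *Let $U\subset[0,\infty)$ be nonempty and relatively open, and let $h\ge0$ satisfy $h\sup_UA<1$. Then*
$$\dim\big(U\cap\{J=h\}\big)=h\sup_UA.$$

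*Proof.* The set lies in $\{J<h',\ A<p\}$ whenever $h'>h$ and $p>\sup_UA$. So Lemma 1 gives the upper bound. For $h=0$ the lower bound holds because $U$ contains a jump time, by Lemma 2.

Let $h>0$ and $0<\gamma_0<\sup_UA$. By right continuity, $A>\gamma_0$ at some continuity time in $U$. By Lemma 2 there is therefore a $\gamma_0$-rich dyadic interval $I_0\subset U$, of some generation $m_0\ge1$, on which $A>\gamma_0$. It suffices to show that $\dim(I_0\cap\{J=h\})\ge h\gamma_0$.

For dyadic $I\subset I_0$ put
$$\Gamma(I)=\sup\{\gamma\le1/h:\ I\text{ is }\gamma\text{-rich}\}\ \ge\gamma_0.$$

*Step 1: a random point.* We generate the binary digits of a point $\tau\in I_0$ in stages $k=1,2,\dots$. Before stage $k$, the first $m_{k-1}$ digits are known and determine a dyadic interval $I_{k-1}$. This interval is $\gamma_k$-rich for $\gamma_k=\frac k{k+1}\Gamma(I_{k-1})$. Let $n_k$ be the least generation $n>km_{k-1}$ that witnesses this, and put $m_k=\lceil n_k/(h\gamma_k)\rceil>n_k$.

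* **Toss** a fair coin for each of the digits $m_{k-1}+1,\dots,n_k$. The resulting dyadic interval contains a time $s_k$ with $|\Delta M_{s_k}|\ge2^{-n_k/\gamma_k}$. Take the earliest of the finitely many such times.
* **Copy** the digits $n_k+1,\dots,m_k$ from $s_k$.

Let $\mu$ be the law of $\tau$. Infinitely many digits are tossed, so $\mu$ has no atoms. Hence, almost surely, $\tau$ is a continuity time and is not a dyadic rational. Moreover $s_k\to\tau$ and

$$|\Delta M_{s_k}|\ge2^{-hm_k}\ge|s_k-\tau|^h.$$

So $J\le h$ holds $\mu$-almost everywhere.

*Step 2: the mass of dyadic intervals.* The earlier digits determine whether the next digit is tossed and, if it is copied, its value. Therefore $\mu(Q_n(\tau))=2^{-T_n}$, where $T_n$ is the number of tossed digits among the first $n$.

The ratio $T_n/n$ increases while we toss and decreases while we copy. Also $T_{m_k}\ge n_k-m_{k-1}\ge(1-1/k)n_k$. Hence

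$$\liminf_n\frac{T_n}n=\liminf_k\frac{T_{m_k}}{m_k}\ge\liminf_k\frac{n_k}{m_k}=h\liminf_k\gamma_k\ge hA_\tau.$$

The last inequality is Lemma 2, since the intervals $I_k$ shrink to the continuity time $\tau$ and $A_\tau<1/h$. By (F3), for every $d$,

$$\text{each Borel set }E\subset\{hA>d\}\text{ with }\mu(E)>0\text{ has }\dim E\ge d.\tag{6}$$

*Step 3: the exponent is exactly $h$.* The set $I_0\cap\{J<h\}$ is covered by the countably many sets

$$\{J<h',\ A<p,\ hA>d\},\qquad h',p,d\in\mathbb Q_{>0},\quad h'p<d.$$

By Lemma 1, each has dimension at most $h'p<d$. By (6), each is therefore $\mu$-null. With Step 1, this gives $\mu(I_0\cap\{J=h\})=1$. Now apply (6) with $d=h\gamma_0$. ∎

## 5. Proof of Theorem A

By (H1) and (H3), the clock $\langle W\rangle_t=\int_0^t\sigma(M_s)^2ds$ is locally bi-Lipschitz and tends to infinity. By (F2), almost surely $H_W\equiv1/2$. The drift $Y$ is locally Lipschitz, so $H_{W+Y}\equiv1/2$ as well. We claim that

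$$H_M=\min(J,1/2).\tag{7}$$

At jump times both sides vanish. Near a continuity time $t$, the path $M$ equals $(W+Y)+X$ up to a constant. So Lemma 3 and (4) give

$$\min(J(t),1/2)\le H_M(t)\le J(t).$$

If $H_M(t)>1/2$, then $H_X(t)\ge J(t)>1/2$. Subtracting $X$ from $M$ would give $H_{W+Y}(t)>1/2$, which is false. This proves (7).

Let $U=(t-\varepsilon,t+\varepsilon)\cap[0,\infty)$, and fix $p$ with $\sup\alpha<p<2$.

* For $h>1/2$, the set $\{H_M=h\}$ is empty.
* For $h=1/2$, the complement of $\{H_M=h\}$ is $\{J<1/2\}$. By Lemma 1 this has dimension at most $p/2<1$. So $U\cap\{H_M=h\}$ has dimension $1$.
* For $h<1/2$, we have $\{H_M=h\}=\{J=h\}$ and $h\sup_UA<1$. By Proposition 4, $U\cap\{H_M=h\}$ has dimension $h\sup_UA$.

As $\varepsilon\downarrow0$, $\sup_UA$ tends to $\max(A_t,A_{t-})$. The exceptional null set depends on neither $t$ nor $h$, so the theorem follows. ∎

The three cases apply equally to any nonempty open set $U$, which gives the local spectrum stated as a corollary in [13].

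**Remark (the literal reading of (H4b)).** Lemmas 1–3 and (7) do not use $\alpha>0$, provided we read $1/0=\infty$. So (H1)–(H4) with $\sigma\not\equiv0$ already give $D_M(t,h)\le hA_t$ for $h<1/2$ at every continuity time. Suppose that (1) holds almost surely for a given equation. Since $\alpha\le\beta$, this forces $\alpha(M_t)=\beta(M_t)>0$ at all continuity times. By (3), $\alpha$ is then positive everywhere. Thus Theorem A applies to every equation for which (1) is true.

## 6. The case without a Brownian part

**Theorem B.** *Assume (H1)–(H4), $\sigma\equiv0$, and $b\in C^\kappa(\mathbb R)$ for an integer $\kappa\ge\sup_x1/\alpha(x)$. Put $A^*_t=\max(A_t,A_{t-})$ and $A^\circ_t=\min(A_t,A_{t-})$. Almost surely $H_M=J$ and, for all $t\ge0$,*

$$
D_M(t,h)=\begin{cases}hA^*_t,&0\le h<1/A^*_t,\\ hA^\circ_t,&1/A^*_t<h<1/A^\circ_t,\\ -\infty,&h>1/A^\circ_t.\end{cases}
$$

When $\alpha=\beta$, each alternative of Yang's hypothesis (H5) implies our assumption on $b$. So Theorem B contains [13, Theorem 2]. Like that theorem, it does not address the critical values $h=1/A_t$ and $h=1/A_{t-}$, which [13] discusses separately.

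*Proof.* Let $t$ be a continuity time and $0<h<J(t)$. Then $h<\kappa$ by Lemma 2, and $X\in C^h(t)$ by Lemma 3.

Suppose $M_s=P(s)+O(|s-t|^\eta)$ for some $\eta\in[0,h]$ and some polynomial $P$. Then $b(M_s)=b(P(s))+O(|s-t|^\eta)$. Since $b\circ P$ is of class $C^\kappa$, Taylor's formula gives $b(M)\in C^\eta(t)$. Integrating, we get $Y\in C^{\eta+1}(t)$, and hence $M\in C^{\min(h,\eta+1)}(t)$. Starting from $\eta=0$ and iterating gives $M\in C^h(t)$. Together with (4), this proves $H_M=J$.

Now fix any $t$ and $h$. Let $U$ be $(t,t+\varepsilon)$ or, if $t>0$, $(t-\varepsilon,t)$. Let $\ell$ be the corresponding one-sided limit $A_t$ or $A_{t-}$.

* If $h\ell<1$, then $\dim(U\cap\{J=h\})\to h\ell$ as $\varepsilon\downarrow0$, by Proposition 4.
* If $h\ell>1$, then $U\cap\{J=h\}$ is empty for small $\varepsilon$, because $J\le1/A$.

The point $t$ itself could matter only when no side contributes, and in that case $J(t)\le1/A_t<h$. Taking the maximum over the sides gives the formula. ∎
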